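\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[Convolution equivalence in directions and cones]{The Embrechts--Goldie--Veraverbeke theorem\\ in directions and cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

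\begin{abstract}
We determine in which cones of $\R^d$ an infinitely divisible distribution is convolution equivalent exactly when its L\'evy measure is. The L\'evy triplet is arbitrary: no symmetry, monotonicity, radial profile or absolute continuity is assumed. We first prove that the property always passes from the distribution to the L\'evy measure, even if it is known in a single direction only. We then show that the opposite implication holds in a regular open cone if and only if the complement of the cone is convex. Thus it holds in the whole space and in half-spaces, and it fails in the orthant when $d\geq 2$. As applications, we remove a growth hypothesis from the theorems of Kaleta and Ponikowski, and we reduce the isotropic case with exponential decay to the classical class $\mathcal S(\gamma)$ on the line.

\bigskip
\noindent
2020 {\it MS Classification}: 60E07, 60G51, 60G50, 60F10, 40E05.
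\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection*{Motivation, basic definitions and related previous results}
Embrechts, Goldie and Veraverbeke \cite{EGV} proved that an infinitely divisible distribution on the half-line is subexponential if and only if its L\'evy measure is, and that the two tails are then asymptotically equal. This paper is about the multivariate form of that theorem, at the level of densities and local probabilities.

For a measure or a density $\mu$ on $\R^d$ we put $h_\mu(v)=\int e^{v\cdot y}\mu(dy)$, $v\in\R^d$. Let $\theta$ be a unit vector and $\gamma\geq0$. Following Kaleta and Ponikowski \cite{KP}, we say that an integrable function $f\geq 0$ with $f(t\theta)>0$ for large $t$ belongs to $\cS_d(\theta,\gamma)$ if
\begin{gather}
\lim_{t\to\infty}\frac{f(t\theta-y)}{f(t\theta)}=e^{\gamma\theta\cdot y},\quad y\in\R^d, \label{eq:c1}\\
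h_f(\gamma\theta)<\infty\quad\text{and}\quad \lim_{t\to\infty}\frac{f^{2*}(t\theta)}{f(t\theta)}=2h_f(\gamma\theta). \label{eq:c2}
\end{gather}
Let $P_\lambda$, $\lambda>0$, be the probability measures with Fourier transforms $e^{-\lambda\psi}$, where
$$
\psi(\xi)=-i\xi\cdot b+\xi\cdot A\xi+\int\big(1-e^{i\xi\cdot z}+i\xi\cdot z\I_{\{|z|<1\}}\big)\nu(dz).
$$
We write $\nu_r$ for the restriction of the L\'evy measure $\nu$ to $\{|z|>r\}$, and $\kappa(v)=\log h_{P_1}(v)$. By \cite[Theorem 25.17]{Sato}, $\kappa(v)<\infty$ if and only if $h_{\nu_1}(v)<\infty$, and then $\kappa(v)=-\psi(-iv)$. The density of $P_\lambda$, if there is one, is denoted by $p_\lambda$. If $P_\lambda$ is compound Poisson and $\nu(dz)=f(z)dz$, then $p_\lambda$ stands for
\begin{equation}\label{eq:cp}
p_\lambda=e^{-\lambda\|f\|_1}\sum_{k\geq1}\frac{\lambda^k}{k!}f^{k*}.
\end{equation}

Suppose that $\nu$ has a density $f$ which is comparable to a radial decreasing function and satisfies \eqref{eq:c1}. Under mild conditions on $A$ and on the small jumps, it is shown in \cite[Theorems 1.6 and 1.7]{KP} that $f\wedge1\in\cS_d(\theta,\gamma)$ if and only if
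\begin{equation}\label{eq:limsup}
p_\lambda\in\cS_d(\theta,\gamma)\quad\text{and}\quad \limsup_{|x|\to\infty}\frac{p_\lambda(x)}{f(x)}<\infty .
\end{equation}
The proof relies on the heat kernel asymptotics of Kaleta and Sztonyk \cite{KSz}, which also require a radial decreasing majorant. Such a profile ties all directions together, so these results do not reveal how much of the theory is really directional. Moreover, the second half of \eqref{eq:limsup} already says that $p_\lambda$ is of the order of $f$, whereas in \cite{EGV} the corresponding fact is a conclusion. It is proposed in \cite{KP} to study convolution equivalence in general cones, and we take up this problem.

On the line, the theorem of \cite{EGV} was extended to the classes $\mathcal S(\gamma)$ by Sgibnev, Pakes and Watanabe; see \cite{W08} and the references there. Versions for densities and local probabilities on the half-line can be found in \cite{Klup,AFK,WY10,W20,SW}. The two-sided versions of Matsui \cite{M} and Matsui and Watanabe \cite{MW} use conditions of monotonicity type. In $\R^d$ there are several notions of subexponentiality for tails \cite{CR,Omey,SS}, and infinitely divisible laws are well understood under regular variation \cite{HL}. For radial densities see also \cite{FT,BK}. We do not know of an earlier result of this type for multivariate densities which is free of a radial profile and of regular variation.

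A smooth density $p_\lambda\in\cS_d(\theta,\gamma)$ may have a purely atomic L\'evy measure (Example \ref{ex:atomic}). A general theorem therefore needs a version of \eqref{eq:c1}--\eqref{eq:c2} for measures. We also replace the ray by a sequence and $\gamma\theta$ by an arbitrary vector, because for anisotropic densities the rate of decay need not be parallel to the direction.

\begin{definition}\label{def:seq}
Let $\mu$ be a finite measure on $\R^d$, let $v\in\R^d$, and let $\bx=(x_n)$ be a sequence with $|x_n|\to\infty$. We write $\mu\in\cL(\bx,v)$ if there are numbers $a_n>0$ such that
\begin{equation}\label{eq:L}
a_n^{-1}\mu(x_n+dy)\longrightarrow e^{-v\cdot y}dy\quad\text{vaguely on }\R^d .
\end{equation}
In this case, \emph{$\eta\sim c\mu$ along $\bx$} means that $a_n^{-1}\eta(x_n+dy)\to c\,e^{-v\cdot y}dy$ vaguely. We write $\mu\in\cS(\bx,v)$ if, in addition, $h_\mu(v)<\infty$ and $\mu^{2*}\sim 2h_\mu(v)\mu$ along $\bx$.
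\end{definition}

For $d=1$, membership for all sequences $x_n\to+\infty$ gives the locally subexponential class if $v=0$, and the class $\mathcal S(v)$ if $v>0$; compare \cite{WY10}.

By a \emph{cone} we mean a non-empty open set $\Gamma\subset\R^d\setminus\{0\}$ which is invariant under positive dilations. It is \emph{regular} if its complement $\Gamma^c$ is either $\{0\}$ or the closure of an open set. We put $\delta(x)=\operatorname{dist}(x,\Gamma^c)$.

\begin{definition}\label{def:cone}
A finite measure $\mu$ is \emph{convolution equivalent in $\Gamma$}, written $\mu\in\cS(\Gamma)$, if every sequence with $\delta(x_n)\to\infty$ has a subsequence $\bx$ such that $\mu\in\cS(\bx,v)$ for some $v\in\R^d$.
\end{definition}

This is a uniform version of the directional property. The passage to subsequences allows the rate $v$ to vary with the direction.

\subsection*{Presentation of the results and further discussion}
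The first theorem holds for every triplet $(b,A,\nu)$ and uses no information away from the given direction.

\begin{theorem}\label{th:direction}
Let $\lambda>0$.
\begin{itemize}
\item[(a)] If $P_\lambda\in\cS(\bx,v)$, then $\nu_1\in\cS(\bx,v)$, and along $\bx$ we have
\begin{equation}\label{eq:asymp}
P_\lambda\sim\lambda e^{\lambda\kappa(v)}\nu_1\qquad\text{and}\qquad \nu_1^{k*}\sim k\,h_{\nu_1}(v)^{k-1}\nu_1,\quad k\geq1 .
\end{equation}
\item[(b)] Let $p_\lambda$ be a lower semicontinuous density of $P_\lambda$, or the compound Poisson density \eqref{eq:cp}. If $p_\lambda\in\cS_d(\theta,\gamma)$, then the conclusions of \textup{(a)} hold with $v=\gamma\theta$ and $\bx=(t_n\theta)$, for every sequence $t_n\to\infty$. Moreover,
$$
\frac{\lambda\,\nu(t\theta+dy)}{p_\lambda(t\theta)}\longrightarrow e^{-\lambda\kappa(\gamma\theta)-\gamma\theta\cdot y}dy\quad\text{vaguely as }t\to\infty .
$$
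\end{itemize}
\end{theorem}

Note that a statement on the second convolution power of $P_\lambda$ yields the asymptotics of all convolution powers of $\nu_1$. The next theorem gives the full equivalence. It applies in particular to $\Gamma=\R^d\setminus\{0\}$ and to half-spaces.

\begin{theorem}\label{th:cone}
Let $\Gamma$ be a cone with convex complement. For every triplet $(b,A,\nu)$ the following statements are equivalent.
\begin{itemize}
\item[(a)] $\nu_1\in\cS(\Gamma)$.
\item[(b)] For some (every) $\lambda>0$, $P_\lambda\in\cS(\Gamma)$.
\item[(c)] For some (every) $\lambda>0$, each sequence with $\delta(x_n)\to\infty$ has a subsequence $\bx$ such that, for some $v$, we have $\nu_1\in\cL(\bx,v)$, $h_{\nu_1}(v)<\infty$ and $P_\lambda\sim\lambda e^{\lambda\kappa(v)}\nu_1$ along $\bx$.
\end{itemize}
Suppose that these statements hold, that $\delta(x_n)\to\infty$, and that $\nu_1$ satisfies \eqref{eq:L}. Then $P_\lambda\sim\lambda e^{\lambda\kappa(v)}\nu_1$ along $\bx$. If $P_{\lambda/2}$ has a bounded density, then the continuous density $p_\lambda$ satisfies
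\begin{equation}\label{eq:pointwise}
\frac{p_\lambda(x_n+y)}{a_n}\longrightarrow\lambda e^{\lambda\kappa(v)-v\cdot y}\ \text{ locally uniformly in }y,
\qquad \frac{p_\lambda^{2*}(x_n)}{p_\lambda(x_n)}\longrightarrow 2h_{p_\lambda}(v).
\end{equation}
\end{theorem}

The convexity assumption cannot be weakened.

\begin{theorem}\label{th:sharp}
Let $\Gamma$ be a regular cone whose complement is not convex. There are a smooth positive probability density $f$ and a unit vector $\theta_0\in\Gamma$ with the following properties.
\begin{itemize}
\item[(a)] $f(x)dx\in\cS(\Gamma)$, and $f\in\cS_d(\theta,0)$ for every unit vector $\theta\in\R^d$.
\item[(b)] $\limsup_{t\to\infty}f^{3*}(t\theta_0)/f(t\theta_0)=\infty$.
\item[(c)] If $\nu(dx)=f(x)dx$, then $P_\lambda\notin\cS(\Gamma)$ for all $b$, $A$ and $\lambda$. The density \eqref{eq:cp} does not belong to $\cS_d(\theta_0,\gamma)$ for any $\lambda>0$ and $\gamma\geq0$.
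\end{itemize}
\end{theorem}

Together, the two theorems show that \emph{the Embrechts--Goldie--Veraverbeke equivalence holds for all triplets in a regular cone if and only if the complement of the cone is convex}. On the line every cone has a convex complement, so the obstruction is specific to $d\geq2$. There it occurs for the orthant and for every circular cone narrower than a half-space. Theorem \ref{th:sharp} also shows that the implication in Theorem \ref{th:direction} cannot be reversed, even if \eqref{eq:c1}--\eqref{eq:c2} are assumed for $f$ in all directions.

Section \ref{sec:appl} contains two applications. Corollary \ref{cor:KP} shows that the second condition in \eqref{eq:limsup} is redundant. Corollary \ref{cor:iso} concerns a difficulty pointed out in \cite{FT,KP}: convolutions of radial functions do not directly reduce to univariate ones. For $\gamma>0$ we show that the asymptotic problem does reduce to the line.

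The proof of Theorem \ref{th:direction} starts from the observation that two large jumps in the time interval $[0,2\lambda]$ fall into different halves with probability $1/2$. Convolution equivalence of $P_\lambda$ makes this event negligible. The small jumps are controlled by a known covariance identity for infinitely divisible laws, see \cite{AH}. The last step is a deconvolution by Wiener's theorem, a device which we take from Watanabe's work on convolution roots \cite{W19}. In Theorem \ref{th:cone}, convexity allows us to remove one jump from a sum without leaving the cone, and a cyclic shift argument as in \cite{Sp} provides the required domination. The density in Theorem \ref{th:sharp} has lacunary holes, like the one-dimensional examples in \cite{WY17,M}.

\section{Proof of the main results}\label{sec:proofs}

We denote by $B_\rho$ the open ball of radius $\rho$ centred at $0$, and we put $B=B_1$ and $B(x,\rho)=x+B_\rho$. The constants $c$ and $C$ may change from line to line. Given $\bx$ and $(a_n)$, we write
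$$
[\eta]_n(dy)=a_n^{-1}\eta(x_n+dy).
$$
Limits of measures are vague limits. The following elementary facts will be used repeatedly. If $[\eta]_n\to m$ and $\sigma$ is finite with compact support, then $[\eta*\sigma]_n\to m*\sigma$. For general $\sigma$, Fatou's lemma gives $\liminf\int\varphi\,d[\eta*\sigma]_n\geq\int\varphi\,d(m*\sigma)$ for $0\leq\varphi\in C_c(\R^d)$. Furthermore,
\begin{equation}\label{eq:balls}
\eta(x+B_\rho)\,\sigma(B_R)\leq\eta*\sigma(x+B_{\rho+R}).
\end{equation}
Finally, let $\mu\in\cL(\bx,v)$ and $h_\mu(v)<\infty$, and let $\mu_r$ be the restriction of $\mu$ to $\{|z|>r\}$. Expanding $(\mu_r+(\mu-\mu_r))^{2*}$, we see that
\begin{equation}\label{eq:K}
\mu\in\cS(\bx,v)\iff \lim_{r\to\infty}\limsup_{n\to\infty}\,[\mu_r^{2*}]_n(B_\rho)=0\ \text{ for all }\rho>0,
\end{equation}
and that in this case $\mu_r^{2*}\sim2h_{\mu_r}(v)\mu$ along $\bx$.

\subsection{A single direction}\label{sec:dir}
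Multiplication by $e^{v\cdot y}$ commutes with convolution. It maps $\cL(\bx,v)$ and $\cS(\bx,v)$ to $\cL(\bx,0)$ and $\cS(\bx,0)$, and for $v=\gamma\theta$ it maps $\cS_d(\theta,\gamma)$ to $\cS_d(\theta,0)$. If $\kappa(v)<\infty$, then by \cite[Theorem 25.17]{Sato} the probability measure $e^{v\cdot y-\lambda\kappa(v)}P_\lambda(dy)$ is infinitely divisible with L\'evy measure $\lambda e^{v\cdot y}\nu(dy)$. It is compound Poisson if $P_\lambda$ is. In this subsection we may therefore assume that $v=0$ and $\lambda=1$, and we write $P=P_1$.

Let $X$ be the value at time one of the associated L\'evy process. For $r\geq1$ we write $X=W+Y$, where $Y$ is the sum of the jumps of norm greater than $r$. Their number $N$ is Poisson distributed with mean $c_r=\nu_r(\R^d)$. The vector $W$ is independent of $(N,Y)$ and has L\'evy measure $\nu-\nu_r$. Put
$$
D_k=D_k^r=\PP(X\in\cdot\,,\,N=k)=\frac{1}{k!}\,\nu_r^{k*}*D_0,\qquad D_+=\sum_{k\geq1}D_k,\qquad D_{++}=\sum_{k\geq2}D_k .
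$$
The measure $D_0^r$ has mass $e^{-c_r}$ and increases to $P$ as $r\to\infty$.

\begin{lemma}\label{lem:small}
For $r\geq1$ and $\rho>0$ there is $C$ such that, for all $x\in\R^d$ and $M>0$,
$$
\PP(|W|>M,\ X\in x+B_\rho)\leq \frac CM\,P(x+B_{\rho+r+1}).
$$
In particular, if the measures $[P]_n$ are bounded on every ball, then $[D_0]_n\to0$.
\end{lemma}

\begin{proof}
For $g\in C_c^\infty(\R^d)$ and $j=1,\dots,d$ we have
$$
\E[W_jg(W)]=\E W_j\,\E g(W)+2\,\E(A\nabla g)_j(W)+\int_{|z|\leq r}z_j\,\E[g(W+z)-g(W)]\,\nu(dz).
$$
For $g(w)=e^{i\xi\cdot w}$ this is obtained by differentiating the characteristic function of $W$, and the general case follows by Fourier inversion. Choose $0\leq\varphi\in C_c^\infty(B_{\rho+1})$ with $\varphi=1$ on $B_\rho$. Conditionally on $Y$, apply the identity to
$$
g(w)=w_j(1+|w|^2)^{-1/2}\varphi(w+Y-x).
$$
This function and its gradient are bounded uniformly in $x$ and $Y$, and all terms on the right vanish unless $X\in x+B_{\rho+r+1}$. Since $\int_{|z|\leq r}|z|^2\nu(dz)<\infty$, the right hand side is at most $C\,\PP(X\in x+B_{\rho+r+1}\mid Y)$. We sum over $j$ and use $|w|^2(1+|w|^2)^{-1/2}\geq|w|-1$ to get
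$$
\E[|W|\varphi(X-x)]\leq CP(x+B_{\rho+r+1}).
$$
Markov's inequality gives the first claim. The second follows because $W=X$ on $\{N=0\}$.
\end{proof}

\begin{lemma}\label{lem:core}
Suppose that $[P]_n\to dy$ and that
\begin{equation}\label{eq:II}
\lim_{r\to\infty}\limsup_{n\to\infty}\,[D_{++}^r]_n(B_\rho)=0,\quad \rho>0 .
\end{equation}
Then $[\nu_1^{k*}]_n\to kc_1^{k-1}dy$ for every $k\geq1$.
\end{lemma}

\begin{proof}
Since $\nu_1*D_0^1\leq P$, the measures $[\nu_1]_n$ are bounded on every ball, by \eqref{eq:balls}. Let $m$ be their limit along a subsequence. It is also the limit of $[\nu_r]_n$ for each $r$. By Lemma \ref{lem:small}, the restriction to $\{|W|\leq M\}$ changes the $[D_1]_n$-mass of a given ball by at most $C/M$, uniformly in $n$. Hence $[D_1]_n\to m*D_0$ along the subsequence, and we also know that $[D_0]_n\to0$. Now $P=D_0+D_1+D_{++}$ and \eqref{eq:II} show that $m*D_0^r\to dy$ as $r\to\infty$. By monotone convergence,
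$$
m*P=dy.
$$
It follows from \eqref{eq:balls} that $\sup_x m(x+B)<\infty$. So for $\varphi\in C_c(\R^d)$ the function $u=m*\varphi-\int\varphi$ is bounded and continuous, and $u*P=0$. If $G$ is a Gaussian density, then $P*G$ is an integrable function whose Fourier transform has no zeros. By Wiener's theorem \cite[Chapter 9]{Rud}, its translates span a dense subspace of $L^1(\R^d)$. Since $u*(P*G)=0$, we get $u=0$. Thus $m=dy$, which proves the claim for $k=1$.

For $k\geq2$ put $\sigma=\nu_1-\nu_r$ and expand $\nu_1^{k*}=(\nu_r+\sigma)^{k*}$. The term $\sigma^{k*}$ has compact support, and
$$
[k\,\nu_r*\sigma^{(k-1)*}]_n\to k(c_1-c_r)^{k-1}dy.
$$
Let $T$ be the sum of the remaining terms. Since $D_0^r=\sum_{i\geq0}\sigma^{i*}*D_0^1/i!$, we have $T*D_0^1\leq k!\,D^r_{++}$. By \eqref{eq:balls} and \eqref{eq:II}, $\limsup_n[T]_n(B_\rho)\to0$ as $r\to\infty$. This completes the proof.
\end{proof}

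\begin{proof}[Proof of Theorem \ref{th:direction}]
By Lemma \ref{lem:core}, it is enough to show that $[P]_n\to dy$ and that \eqref{eq:II} holds. Put $E_k=\nu_r^{k*}*D_0*D_0$. Then $D_j*D_l=E_{j+l}/(j!\,l!)$, and therefore
\begin{equation}\label{eq:key}
D_{++}*P=\sum_{k\geq2}\frac{2^k-k-1}{k!}E_k\ \leq\ \sum_{k\geq2}\frac{2^k-2}{k!}E_k=D_+*D_+ .
\end{equation}

\smallskip\noindent
(a) We are given that $[P]_n\to dy$ and $[P*P]_n\to2\,dy$. By Lemma \ref{lem:small}, $[D_+]_n\to dy$. Since $P*P\geq2D_0*D_++D_+*D_+$, Fatou's lemma gives
$$
\limsup_{n\to\infty}\int\varphi\,d[D_+*D_+]_n\leq2(1-e^{-c_r})\int\varphi,\qquad 0\leq\varphi\in C_c(\R^d).
$$
Now \eqref{eq:II} follows from \eqref{eq:key} and \eqref{eq:balls}, because $c_r\to0$.

\smallskip\noindent
(b) Write $p=p_1$, $x_n=t_n\theta$ and $a_n=p(x_n)$. Some care is needed, since \eqref{eq:c1} is not assumed to be locally uniform and \eqref{eq:c2} concerns only the points of the ray.

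We first claim that for each $y$ there is $s>0$ such that $p$ is essentially bounded away from zero near $s\theta-y$. For lower semicontinuous $p$ this is clear from \eqref{eq:c1}. In the compound Poisson case, \eqref{eq:c1} and Fatou's lemma give $p^{2*}(s\theta-y)>0$ for large $s$. Hence $f^{k*}(s\theta-y)>0$ for some $k\geq2$. The function $f^{k*}$ is lower semicontinuous and $p\geq cf^{k*}$, so the claim follows. By compactness, for every $\rho$ there are $c>0$ and $s_1,\dots,s_J>0$ with
\begin{equation}\label{eq:cover}
\sum_{j=1}^Jp(s_j\theta-y)\geq c\quad\text{for almost every }y\in B_\rho .
\end{equation}

The functions $z\mapsto\I_{\{|z|<|t\theta-z|\}}p(t\theta-z)p(z)/p(t\theta)$ converge pointwise to $p$ as $t\to\infty$. Their integrals are equal to $p^{2*}(t\theta)/(2p(t\theta))$ and converge to $\int p$. By Scheff\'e's lemma they converge in $L^1$. We use this at the points $(t+s_j)\theta$, together with \eqref{eq:cover} and $p((t+s_j)\theta)/p(t\theta)\to1$. This gives
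$$
\int_{B_\rho}\Big|\frac{p(t\theta+y)}{p(t\theta)}-1\Big|dy\leq\frac1c\sum_{j=1}^J\int_{B_{\rho+s_j}}\Big|\frac{p((t+s_j)\theta-z)}{p(t\theta)}-1\Big|\,p(z)dz\longrightarrow0 .
$$
In particular, $[P]_n\to dy$.

Let $d_0$, $d_+$, $d_{++}$ be the densities of the absolutely continuous parts of $D_0$, $D_+$, $D_{++}$. Then $p=d_0+d_+$ almost everywhere, and $\int d_+=1-e^{-c_r}$. By Lemma \ref{lem:small} and the last display, $d_+(t\theta+\cdot)/p(t\theta)\to1$ in $L^1_{\rm loc}$. Fatou's lemma gives $\liminf d_0*d_+(t\theta)/p(t\theta)\geq\int d_0$. Hence, by \eqref{eq:c2},
\begin{equation}\label{eq:plusplus}
\limsup_{t\to\infty}\frac{d_+*d_+(t\theta)}{p(t\theta)}\leq2\int p-2\int d_0=2(1-e^{-c_r}).
\end{equation}
The inequality \eqref{eq:key} has the pointwise form $d_{++}*p\leq d_+*d_+$, valid at every point. Indeed, each $E_k$ with $k\geq 2$ contains two absolutely continuous factors: the two copies of $D_0$, or two copies of $\nu_r$ in the compound Poisson case. Their convolution is defined everywhere, and Tonelli's theorem justifies the regrouping in \eqref{eq:key} at each point. Omitting the atom of $P$ only decreases the left hand side. Finally, by \eqref{eq:cover},
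$$
D_{++}(t\theta+B_\rho)\leq\frac1c\sum_{j=1}^Jd_{++}*p\big((t+s_j)\theta\big)\leq\frac1c\sum_{j=1}^Jd_+*d_+\big((t+s_j)\theta\big).
$$
The constants $c$ and $J$ do not depend on $r$, so \eqref{eq:plusplus} implies \eqref{eq:II}.
\end{proof}

\subsection{Cones with convex complement}
We now return to general $v$ and $\lambda$. Let $\Gamma^c$ be convex. Then $\delta$ is subadditive, positively homogeneous and $1$-Lipschitz. Moreover, for each $x\in\Gamma$ there is a unit vector $u$ such that
\begin{equation}\label{eq:normal}
u\cdot x=\delta(x)\quad\text{and}\quad u\cdot z\leq\delta(z),\ \ z\in\R^d .
\end{equation}
One can take the direction of $x-x'$, where $x'$ is the point of $\Gamma^c$ nearest to $x$.

In the next three lemmas, $\mu\in\cS(\Gamma)$ and $w(x)=\mu(x+B)$. Note that
$$
\int w(x-z)\mu(dz)=\mu^{2*}(x+B).
$$

\begin{lemma}\label{lem:unif}
\textup{(a)} There are $L,C_0\geq1$ such that, whenever $\delta(x)\geq L$ and $|y|\leq1$,
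$$
w(x)>0,\qquad w(x+y)\leq C_0w(x),\qquad \mu^{2*}(x+B)\leq C_0w(x).
$$
\textup{(b)} We have $\sup_{\delta(x)\geq r}\mu_r^{2*}(x+B)/w(x)\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
If (a) is false, then for each $n$ it fails with $L=C_0=n$ at some point $x_n$. Pass to a subsequence with $\mu\in\cS(\bx,v)$. Along it, $w(x_n)/a_n$ has a positive limit, while $\mu(x_n+B_2)/a_n$ and $\mu^{2*}(x_n+B)/a_n$ are bounded. This is a contradiction.

If (b) is false, there are $\varepsilon>0$, $r_n\to\infty$ and $x_n$ with $\delta(x_n)\geq r_n$ and $\mu_{r_n}^{2*}(x_n+B)\geq\varepsilon w(x_n)$. Since $\mu_r^{2*}$ decreases in $r$, this contradicts \eqref{eq:K} along a subsequence.
\end{proof}

\begin{lemma}\label{lem:dom}
There is $C_1\geq1$ such that, for $\delta(x)\geq L$, $y\in\R^d$ and $k\geq1$,
$$
w(x)\geq C_1^{-|x|}\qquad\text{and}\qquad\mu^{k*}(x+y+B)\leq C_1^{\,k+|y|}\,w(x).
$$
\end{lemma}

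\begin{proof}
By Lemma \ref{lem:unif}(a), if the segment $[z,z']$ lies in $\{\delta\geq L\}$, then
\begin{equation}\label{eq:chain}
w(z')\leq C_0^{|z-z'|+1}w(z).
\end{equation}
Fix $x$ and choose $u$ as in \eqref{eq:normal}. The half-space $\{z:u\cdot z\geq L\}$ is contained in $\{\delta\geq L\}$. The function $w$ is lower semicontinuous and positive on the compact set $\{|z|=L,\ \delta(z)\geq L\}$. Hence $w(Lu)\geq c$ with $c>0$ independent of $u$. Applying \eqref{eq:chain} to the segment $[x,Lu]$, we get the first inequality.

Suppose that $S=z_1+\dots+z_k\in x+y+B$. Then $u\cdot S\geq-|y|$. Let $i\in\{0,\dots,k-1\}$ minimize $u\cdot(z_1+\dots+z_i)$. After the cyclic shift which starts with $z_{i+1}$, all partial sums have $u$-coordinate at least $\min(0,u\cdot S)\geq-|y|$. Therefore $\mu^{k*}(x+y+B)\leq k\,\mu^{\otimes k}(\Omega)$, where
$$
\Omega=\{S\in x+y+B,\ \ u\cdot(z_1+\dots+z_j)\geq-|y|\ \text{ for }j\leq k\}.
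$$
Put $y_0=(L+1+|y|)u$ and
$$
\zeta_j=x+y+y_0-z_{j+1}-\dots-z_k,\qquad j=0,\dots,k.
$$
We have $\zeta_j=y_0+(x+y-S)+z_1+\dots+z_j$. So on $\Omega$ we have $u\cdot\zeta_j\geq L$ for all $j$, and $|\zeta_0-y_0|<1$. In particular $w(y_0)\leq C_0w(\zeta_0)$ there, and
$$
w(y_0)\,\mu^{\otimes k}(\Omega)\leq C_0\int w(\zeta_0)\prod_{j=1}^k\I_{\{\delta(\zeta_j)\geq L\}}\,\mu(dz_1)\cdots\mu(dz_k)\leq C_0^{k+1}w(x+y+y_0).
$$
In the last step we integrated in $z_1,z_2,\dots$ successively, using $\zeta_{j-1}=\zeta_j-z_j$ and the last inequality of Lemma \ref{lem:unif}(a). The segments $[x,x+y+y_0]$ and $[y_0,Lu]$ lie in $\{u\cdot z\geq L\}$. By \eqref{eq:chain},
$$
w(x+y+y_0)\leq C_0^{2|y|+L+2}w(x)\qquad\text{and}\qquad w(y_0)\geq c\,C_0^{-|y|-2}.
$$
This gives the second inequality.
\end{proof}

\begin{lemma}\label{lem:powers}
If $\delta(x_n)\to\infty$ and $\mu\in\cL(\bx,v)$, then $h_\mu(v)<\infty$ and $\mu^{k*}\sim k\,h_\mu(v)^{k-1}\mu$ along $\bx$, for every $k\geq1$.
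\end{lemma}

\begin{proof}
A subsequence $\bx'$ satisfies $\mu\in\cS(\bx',v')$, and necessarily $v'=v$. Hence $h_\mu(v)<\infty$.

For $k\geq2$, let $N_k(x,r)$ be the $\mu^{\otimes k}$-measure of the set of $(z_1,\dots,z_k)$ with sum $S\in x+B$ and with $|z_i|>r$ for at least two indices. Put
$$
\varepsilon_k(r)=\limsup_{\delta(x)\to\infty}\frac{N_k(x,r)}{w(x)}.
$$
We show by induction that $\varepsilon_k(r)\to0$ as $r\to\infty$. For $k=2$ this is Lemma \ref{lem:unif}(b). Let $k\geq3$. Since $\sum_i(S-z_i)=(k-1)S$ and $\delta$ is subadditive and homogeneous, there is an index $i$ with
$$
\delta(S-z_i)\geq\frac{k-1}{k}\,\delta(S)\geq\frac23\,\delta(S).
$$
If $S\in x+B$ and $\delta(x)\geq10$, it follows that $\delta(x-z_i)\geq\delta(x)/2$. Either $|z_i|>r$, or two of the other vectors have norm greater than $r$. By symmetry,
$$
N_k(x,r)\leq k\int_{\delta(x-z)\geq\delta(x)/2}\Big(N_{k-1}(x-z,r)+\I_{\{|z|>r\}}\,\mu^{(k-1)*}(x-z+B)\Big)\mu(dz).
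$$
As $\delta(x)\to\infty$, the integral of the first term is at most $(\varepsilon_{k-1}(r)+o(1))\,C_0w(x)$. For the second term we use Lemma \ref{lem:dom}. Since $|x-z|\geq\delta(x-z)>r+1$ for large $\delta(x)$, we have $w(x-z)=\mu_r(x-z+B)$. So its integral is at most $C_1^{k-1}N_2(x,r)$. Thus
$$
\varepsilon_k\leq k\,(C_0\varepsilon_{k-1}+C_1^{k-1}\varepsilon_2),
$$
which completes the induction.

Now expand $\mu^{k*}=(\mu_r+\sigma)^{k*}$, where $\sigma=\mu-\mu_r$. The term $\sigma^{k*}$ has compact support, and $k\,\mu_r*\sigma^{(k-1)*}\sim k\,h_\sigma(v)^{k-1}\mu$. The other terms give the mass $N_k(x_n+y,r)$ to the ball $x_n+y+B$. Letting $n\to\infty$ and then $r\to\infty$, we obtain the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cone}]
(a) $\Rightarrow$ (c) for every $\lambda$: Let $\mu=\nu_1$, let $\delta(x_n)\to\infty$, and assume \eqref{eq:L}. We have
\begin{equation}\label{eq:series}
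P_\lambda=e^{-\lambda c_1}\sum_{k\geq0}\frac{\lambda^k}{k!}\,\mu^{k*}*Q_\lambda,\qquad c_1=\mu(\R^d),
\end{equation}
where $Q_\lambda$ is the law of the process without its jumps of norm greater than one. All exponential moments of $Q_\lambda$ are finite \cite[Theorem 25.17]{Sato}. Since $a_n$ is comparable to $w(x_n)$, Lemma \ref{lem:dom} gives $[Q_\lambda]_n\to0$ and, for large $n$,
\begin{equation}\label{eq:dom}
[\mu^{k*}]_n(y+B)\leq C\,C_1^{\,k+|y|},\qquad y\in\R^d,\ k\geq1 .
\end{equation}
By Lemma \ref{lem:powers} and dominated convergence, $P_\lambda\sim c\,\mu$ along $\bx$ with
$$
c=e^{-\lambda c_1}\sum_{k\geq1}\frac{\lambda^k}{k!}\,k\,h_\mu(v)^{k-1}h_{Q_\lambda}(v)=\lambda e^{\lambda\kappa(v)} .
$$

Suppose next that $P_{\lambda/2}$ has a bounded density. Then $Q_{\lambda/2}\leq e^{\lambda c_1/2}P_{\lambda/2}$ has a bounded density $q$, and $Q_\lambda$ has the continuous density $q*q$. The bound
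$$
q*q(z)\leq2\|q\|_\infty\,Q_{\lambda/2}(\{y:|y|\geq|z|/2\})
$$
shows that $q*q$ decays faster than any exponential. If $y_n\to y$, then \eqref{eq:dom} and Lemma \ref{lem:powers} allow us to pass to the limit in
$$
\frac{p_\lambda(x_n+y_n)}{a_n}=e^{-\lambda c_1}\sum_{k\geq0}\frac{\lambda^k}{k!}\int q*q(y_n-z)\,[\mu^{k*}]_n(dz).
$$
This gives the first part of \eqref{eq:pointwise}. The second part follows because $p_\lambda^{2*}=p_{2\lambda}$ and $h_{p_\lambda}(v)=e^{\lambda\kappa(v)}$.

\smallskip\noindent
(a) $\Rightarrow$ (b) for every $\lambda$: Apply the asymptotics just proved to $P_\lambda$ and to $P_{2\lambda}=P_\lambda^{2*}$.

\smallskip\noindent
(b) for some $\lambda$ $\Rightarrow$ (a): This is Theorem \ref{th:direction}(a).

\smallskip\noindent
(c) for some $\lambda$ $\Rightarrow$ (a): Fix a subsequence $\bx$ as in (c), and reduce to $v=0$, $\lambda=1$ as in Section \ref{sec:dir}. Then $[P]_n$ and $[\nu_1]_n$ both tend to $dy$. Fatou's lemma gives $\liminf\int\varphi\,d[D_1]_n\geq e^{-c_r}\int\varphi$ for $0\leq\varphi\in C_c(\R^d)$. Since $D_{++}\leq P-D_1$, condition \eqref{eq:II} holds, and Lemma \ref{lem:core} shows that $\nu_1\in\cS(\bx,0)$.
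\end{proof}

\subsection{The remaining cones}
The idea is to reach a point of $\Gamma$ by three jumps, no two of which add up to a point of $\Gamma$.

\begin{proof}[Proof of Theorem \ref{th:sharp}]
\emph{Step 1: construction.} Necessarily $d\geq2$. Since $\Gamma^c$ is not convex and is the closure of its interior, there are interior points $z_1,z_2,z_3$ of $\Gamma^c$ such that
$$
x=\tfrac12(z_1+z_2+z_3)\in\Gamma.
$$
After a small perturbation, the seven points $x$, $z_i$, $x-z_i$ are distinct and non-zero. Choose a vector $e$ which is not parallel to any $z_i$, and put
$$
z_{1,k}=z_1+\frac ek,\quad z_{2,k}=z_2+\frac ek,\quad z_{3,k}=z_3-\frac{2e}k,\quad y_{i,k}=x-z_{i,k},\quad \rho_k=k^{-3},\quad R_k=2^{2^k}.
$$
Then $y_{1,k}+y_{2,k}+y_{3,k}=x$. Fix $\chi\in C_c^\infty(B)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{1/2}$, and define
$$
\phi_k(y)=3\sum_{i=1}^3\chi\Big(\frac{y-y_{i,k}}{\rho_k}\Big)-6\chi\Big(\frac{y-x}{\rho_k}\Big)-6\sum_{i=1}^3\chi\Big(\frac{y-z_{i,k}}{4\rho_k}\Big),
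$$
$$
f(y)=c\,(1+|y|^2)^{-(d+7)/2}\prod_{k\geq k_0}R_k^{\phi_k(y/R_k)},
$$
where $c$ normalizes $f$. We distinguish the \emph{peaks} $A_k$ and the \emph{holes} $H_k$ and $Z_k$:
$$
A_k=\bigcup_iR_kB(y_{i,k},\rho_k),\qquad H_k=R_kB(x,\rho_k),\qquad Z_k=\bigcup_iR_kB(z_{i,k},4\rho_k).
$$
We take $k_0$ so large that all these balls are disjoint, that those with index $k$ lie in an annulus $\{R_k/C\leq|y|\leq CR_k\}$, and that $Z_k\subset\Gamma^c$. For fixed $i$, the angle between $z_{i,k}$ and $z_{i,l}$ is at least $c'k^{-2}$ when $l>k$ and $k$ is large. Since $\rho_k=o(k^{-2})$, each ray from the origin meets only finitely many of the sets $Z_k$.

For $|y|\geq2$ we have
\begin{equation}\label{eq:fbounds}
\begin{aligned}
&f(y)\leq C|y|^{-d-4}\ \text{ everywhere}, && f(y)\leq C|y|^{-d-7}\ \text{ off the peaks},\\
&f(y)\geq c|y|^{-d-13}\ \text{ everywhere}, && f(y)\geq c|y|^{-d-7}\ \text{ off the holes}.
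\end{aligned}
\end{equation}
Since $\rho_k^{-1}\leq C\log R_k$, we also have $|\nabla\log f(y)|\leq C(\log|y|)^2/|y|$. Consequently,
\begin{equation}\label{eq:insens}
\sup_{|y|\leq|\zeta|^{9/10}}\Big|\frac{f(\zeta-y)}{f(\zeta)}-1\Big|\longrightarrow0,\qquad|\zeta|\to\infty .
\end{equation}

\emph{Step 2: proof of \textup{(a)}.} In view of \eqref{eq:insens} and the properties of $Z_k$, it is enough to show that $f^{2*}(\zeta)/f(\zeta)\to2$ as $|\zeta|\to\infty$ outside $\bigcup_kZ_k$. By \eqref{eq:insens} again, this reduces to $J(\zeta)=o(f(\zeta))$, where
$$
J(\zeta)=\int_{|\zeta|^{9/10}<|y|\leq|\zeta-y|}f(\zeta-y)f(y)\,dy .
$$
Here $|\zeta-y|\geq|\zeta|/2$, so \eqref{eq:fbounds} gives $J(\zeta)\leq C|\zeta|^{-d-4-3.6}$. This is $o(f(\zeta))$ if $\zeta$ lies in no hole.

Let now $\zeta\in H_k$ with $k$ large. We need to show that $J(\zeta)=o(R_k^{-d-13})$. The part of the integral in which neither $y$ nor $\zeta-y$ lies in a peak is at most $CR_k^{-d-7-6.3}$. In the remaining part one of these two points lies in some $A_j$. We must have $j\geq k$, because $R_{k-1}=R_k^{1/2}$. If $j=k$, then the other point lies in one of the balls $R_kB(z_{i,k},2\rho_k)$, where $f\leq CR_k^{-d-13}$. As $\int_{A_k}f\leq CR_k^{-4}$, this case contributes at most $CR_k^{-d-17}$. If $j>k$, then both points have norm at least $cR_k^2$, and the contribution is at most $CR_k^{-2d-16}$. This proves (a).

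\emph{Step 3: proof of \textup{(b)} and \textup{(c)}.} Let $\theta_0=x/|x|$ and $y\in B$. If the first two jumps lie in $R_kB(y_{i,k},\rho_k/8)$, $i=1,2$, and the three jumps add up to $R_kx+y$, then the third lies in $R_kB(y_{3,k},\rho_k/2)$, for large $k$. On these balls $f\geq cR_k^{-d-4}$. Hence
$$
f^{3*}(R_kx+y)\geq c(\rho_kR_k)^{2d}R_k^{-3(d+4)}=c\rho_k^{2d}R_k^{-d-12},\qquad f(R_kx+y)\leq CR_k^{-d-13}.
$$
Since $\rho_k^{2d}R_k\to\infty$, we get (b). The same estimate shows that
$$
\nu_1^{3*}(R_kx+B)/\nu_1(R_kx+B)\to\infty.
$$
Thus the second relation in \eqref{eq:asymp} fails along every subsequence of $(R_kx)$, and (c) follows from Theorem \ref{th:direction}.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Almost radial decreasing L\'evy densities}
As in \cite{KP}, we call $f$ \emph{almost radial decreasing} if $f(x)$ is comparable on $\R^d\setminus\{0\}$ to $g(|x|)$, where $g$ is positive and decreasing. Put
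$$
K_f(r)=\sup_{|x|\geq1}\frac1{f(x)}\int_{|y|>r,\ |x-y|>r}f(x-y)f(y)\,dy .
$$
We use the following result of \cite{KSz}, quoted in \cite[Proposition 1.2]{KP}: if such a function $f$ is integrable, satisfies \eqref{eq:c1}, and $K_f(r)\to0$ as $r\to\infty$, then $f\in\cS_d(\theta,\gamma)$.

\begin{corollary}\label{cor:KP}
Let $\nu(dx)=f(x)dx$ with $f$ almost radial decreasing, and let $p_\lambda$ be as in Theorem \ref{th:direction}\textup{(b)}. If $p_\lambda\in\cS_d(\theta,\gamma)$, then $K_f(r)\to0$ as $r\to\infty$. If moreover $f$ satisfies \eqref{eq:c1}, then $f\wedge1\in\cS_d(\theta,\gamma)$, and $f\in\cS_d(\theta,\gamma)$ when $f$ is integrable. In particular, the condition $\limsup p_\lambda/f<\infty$ can be deleted from parts \textup{(c)} of \cite[Theorems 1.6 and 1.7]{KP}.
\end{corollary}

\begin{proof}
By Theorem \ref{th:direction}(b), $\nu((t-2)\theta+B)\leq C\nu((t+1)\theta+B)$ for large $t$. Hence $g(t-1)\leq Cg(t)$ for large $t$, and $f(z)$ is comparable to $\nu(z+B)$ for large $|z|$. Let $I(x,r)$ be the integral in the definition of $K_f$. For large $r$ we obtain $I(t\theta,r+1)\leq C\nu_r^{2*}(t\theta+B)$. By Theorem \ref{th:direction}(b) and \eqref{eq:K},
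$$
\lim_{r\to\infty}\limsup_{t\to\infty}\frac{I(t\theta,r)}{f(t\theta)}=0.
$$
Since $f$ is comparable to a radial function, the same is true with $\limsup_{|x|\to\infty}I(x,r)/f(x)$ as the inner limit. For $1\leq|x|\leq T$ we have $I(x,r)/f(x)\leq Cg(r)\nu_r(\R^d)/g(T)$, which tends to zero as $r\to\infty$. As $I(x,r)$ decreases in $r$, we conclude that $K_f(r)\to0$. The other assertions follow from the quoted result and the inequality $K_{f\wedge1}\leq CK_f$.
\end{proof}

\subsection{Isotropic distributions}
Let $d\geq2$ and $\gamma>0$. A finite measure $\eta$ on $\R$ with tail $\bar\eta(t)=\eta((t,\infty))>0$ belongs to $\mathcal S(\gamma)$ if $h_\eta(\gamma)<\infty$ and, as $t\to\infty$,
$$
\bar\eta(t+u)/\bar\eta(t)\to e^{-\gamma u},\ \ u\in\R,\qquad \overline{\eta^{2*}}(t)/\bar\eta(t)\to2h_\eta(\gamma).
$$

\begin{proposition}\label{prop:iso}
A finite rotation invariant measure $\mu$ on $\R^d$ belongs to $\cS((t_n\theta),\gamma\theta)$ for all sequences $t_n\to\infty$ if and only if its one-dimensional marginal belongs to $\mathcal S(\gamma)$.
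\end{proposition}

\begin{proof}
Put $\beta=(d-1)/2$ and $F(t)=\mu(\{x:x\cdot\theta>t\})$, and let $R$ be the image of $\mu$ under $x\mapsto|x|$. Let $a$ be a positive measurable function with $a(t+u)/a(t)\to e^{-\gamma u}$ for all $u$. This convergence is locally uniform, and $a(t+u)\leq2e^{-\gamma u/2}a(t)$ for $u\geq0$ and large $t$ \cite[Theorems 1.2.1 and 1.5.6]{BGT}. Define
$$
m_t(du)=t^{-\beta}a(t)^{-1}R(t+du).
$$
We claim that for $\ell>0$ the following statements, as $t\to\infty$, are equivalent, where $c'$ and $c''$ are suitable positive constants depending only on $d$ and $\gamma$:
\begin{itemize}
\item[(i)] $F(t)/a(t)\to\ell$;
\item[(ii)] $m_t\to\ell c'e^{-\gamma u}du$;
\item[(iii)] $t^\beta a(t)^{-1}\mu(t\theta+dy)\to\ell c''e^{-\gamma\theta\cdot y}dy$.
\end{itemize}
Consider the uniform distribution on the sphere of radius $t+u$, shifted by $-t\theta$ and multiplied by $t^{d-1}$. It converges to a fixed multiple of Lebesgue measure on the hyperplane $\{y\cdot\theta=u\}$, locally uniformly in $u$. This proves that (ii) and (iii) are equivalent.

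Let $H(s)$ be the normalized surface measure of $\{z:|z|=1,\ z\cdot\theta>s\}$. Then $H(s)/(1-s)^\beta\to c_d>0$ as $s\uparrow1$, and
$$
\frac{F(t+y)}{a(t)}=\int_{u>y}t^\beta H\Big(\frac{t+y}{t+u}\Big)\,m_t(du).
$$
Each of (i) and (ii) implies $R([t,t+1])\leq Ct^\beta a(t)$ for large $t$. For (i), use $F(t-1)\geq H(1-1/t)R([t,t+1])$. It follows that the measures $m_t$ are locally bounded, and that $m_t([u,u+1])\leq Ce^{-\gamma u/3}$ for $u\geq0$. Along any sequence with $m_t\to m$ we therefore have
$$
\frac{F(t+y)}{a(t)}\longrightarrow c_d\int(u-y)_+^\beta\,m(du),\qquad y\in\R .
$$
The function on the right determines $m$. Indeed, applying the same integral operator once more gives a multiple of $\int(u-y)_+^{d}\,m(du)$, and $d+1$ differentiations recover $m$. For $m(du)=e^{-\gamma u}du$ the function is a multiple of $e^{-\gamma y}$. Thus (i) and (ii) are equivalent.

We apply the claim to $\mu$ and to $\mu^{2*}$, whose marginal is the convolution square of the marginal of $\mu$. If the marginal is in $\mathcal S(\gamma)$, we take $a=F$. For the converse, we take $a(t)=t^\beta\mu(t\theta+B)$.
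\end{proof}

\begin{corollary}\label{cor:iso}
Let the semigroup $(P_\lambda)$ be rotation invariant, let $\gamma>0$, and suppose that $P_{\lambda/2}$ has a bounded density. Then the following statements are equivalent.
\begin{itemize}
\item[(a)] The continuous density $p_\lambda$ belongs to $\cS_d(\theta,\gamma)$.
\item[(b)] The one-dimensional marginal of $P_\lambda$ belongs to $\mathcal S(\gamma)$.
\item[(c)] The one-dimensional marginal of $\nu_1$ belongs to $\mathcal S(\gamma)$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{th:direction} and Proposition \ref{prop:iso}, each of (a) and (b) implies (c). Assume (c). By Proposition \ref{prop:iso} and rotation invariance, $\nu_1\in\cS(\bx,\gamma\theta')$ whenever $|x_n|\to\infty$ and $x_n/|x_n|\to\theta'$. Hence $\nu_1\in\cS(\R^d\setminus\{0\})$. Theorem \ref{th:cone} gives (a), and together with Proposition \ref{prop:iso} it gives (b).
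\end{proof}

\subsection{Examples}
We end with two classes of L\'evy measures which are not comparable to any radial function.

\begin{example}\label{ex:aniso}
Let $\Phi$ be convex and positively homogeneous, and suppose that it is positive and $C^1$ away from the origin. Put
$$
f(x)=e^{-\Phi(x)}(1+|x|)^{-\beta},\qquad\beta>d .
$$
This function is almost radial decreasing only if $\Phi$ is a multiple of the Euclidean norm. Let $|x_n|\to\infty$, $x_n/|x_n|\to\theta$ and $v=\nabla\Phi(\theta)$. Then $f(x_n+y)/f(x_n)\to e^{-v\cdot y}$ locally uniformly. Since $\Phi$ is subadditive,
$$
\frac{f(x-y)f(y)}{f(x)}\leq2^\beta(1+|y|)^{-\beta}\quad\text{for }|y|\leq|x-y| .
$$
By dominated convergence, $h_f(v)<\infty$ and $f^{2*}(x_n)/f(x_n)\to2h_f(v)$. Hence $f(x)dx\in\cS(\R^d\setminus\{0\})$. Let $\nu$ be any L\'evy measure which coincides with $f(x)dx$ outside a ball. By \eqref{eq:K}, also $\nu_1\in\cS(\R^d\setminus\{0\})$. If $P_{\lambda/2}$ has a bounded density, then Theorem \ref{th:cone} gives
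\begin{equation}\label{eq:ex}
\lim_{t\to\infty}\frac{p_\lambda(t\theta-y)}{\lambda f(t\theta)}=\exp\big(\lambda\kappa(\nabla\Phi(\theta))+\nabla\Phi(\theta)\cdot y\big)
\end{equation}
for all unit vectors $\theta$ and all $y\in\R^d$.
\end{example}

\begin{example}\label{ex:atomic}
Keep $f$ as above. Partition $\R^d$ into countably many Borel cells whose diameters are at most one and tend to zero at infinity. Let $\nu$ be obtained by moving the mass which $f(x)dx$ gives to each cell to one non-zero point of that cell. Then $\nu$ and $f(x)dx$ have the same limits in \eqref{eq:L}, and $h_\nu(v)\leq e^{|v|}h_f(v)$. Moreover,
$$
\nu_{r+1}^{2*}(x+B_\rho)\leq\int_{x+B_{\rho+2}}\big(f\I_{\{|\cdot|>r\}}\big)^{2*}(y)\,dy .
$$
By \eqref{eq:K}, $\nu_1\in\cS(\R^d\setminus\{0\})$. If $A$ is positive definite, then $p_\lambda$ is smooth and satisfies \eqref{eq:ex}. For $\Phi(x)=\gamma|x|$ we obtain $p_\lambda\in\cS_d(\theta,\gamma)$ in every direction, although $\nu$ is purely atomic. So the vague convergence in Theorem \ref{th:direction}(b) cannot be replaced by convergence of densities.
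\end{example}

\end{document}
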